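\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,esint,enumitem}
\usepackage{hyperref}
\setlist[enumerate,1]{label=(\arabic*)}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}
\title{Continuity and jumps of the support in a non-local free boundary problem modeling cell polarization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a mass conserving parabolic obstacle problem on a closed surface, whose Lagrange multiplier is the mean of a given signal over the support of the solution. Logioti, Niethammer, R\"oger and Vel\'azquez determined the behavior of the support at $t=0$ under a regularity condition on the initial free boundary. We show that this condition can be dropped for twice differentiable data, and that it cannot be dropped in any class $C^{1,\beta}$ with $\beta<1$. At positive times the multiplier is right-continuous and satisfies a one-sided Lipschitz estimate. Jumps at positive times occur for a dense set of smooth signals. They occur for no initial data if the signal is generic, or analytic with finitely many critical points.

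\medskip
{\bf Keywords.} non-local free boundary problem, obstacle problem, semiconvexity, unique continuation
\end{abstract}

\tableofcontents

\section{Introduction}

Solutions of the parabolic obstacle problem can vanish on large sets, and a basic question is whether their support moves continuously. For a prescribed, strictly negative right-hand side, bounds on the support go back to \cite{BF76,EK79}. Here we consider a problem in which the right-hand side changes sign and is itself determined by the support.

Let $\Gamma\subset\R^3$ be a closed surface and let $g:\Gamma\to(0,1)$ be a given signal. We look for $u\geq0$ with $u(\cdot,0)=u_0$ and
\begin{align}
 \partial_tu-\Delta u&=\Big(\frac{g}{\lambda(t)}-1\Big)\chi_{\{u>0\}}&&\text{a.e.\ in }\Gamma\times(0,\infty),\label{P1}\\
 g&\leq\lambda(t)&&\text{a.e.\ in }\{u=0\},\label{P2}\\
 \lambda(t)&=\fint_{\Omega(t)}g\,dS,&&\Omega(t):=\{u(\cdot,t)>0\}.\label{P3}
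\end{align}
We refer to $\Omega(t)$ as the support. The multiplier $\lambda$ keeps $\int_\Gamma u$ constant. The system was derived in \cite{NRV20,LNRV21} from a bulk-surface model of cell polarization, where $u$ is the density of an active protein on the cell membrane. Its small mass limit is studied in \cite{FNV26,NRV26}.

\medskip
Logioti, Niethammer, R\"oger and Vel\'azquez \cite{LNRV23} analyzed the limit $t\searrow0$ for $u_0\in C^2(\Gamma)$. With $\lambda_0:=\lambda(0)$, their two nondegeneracy conditions are
\begin{align}
 g&<\lambda_0\quad\text{in }\{u_0=0\},\label{ND1}\\
 \mathcal H^2\big(\partial\{u_0>0\}\big)&=0.\label{ND2}
\end{align}
They proved that $\lambda$ and $\Omega$ are continuous at $t=0$ if both conditions hold. Under \eqref{ND2} alone they proved that $\lambda(t)$ converges to
\[
 \Lambda[u_0]:=\sup\Big\{\fint_Bg\,dS:\ \{u_0>0\}\subset B\subset\Gamma\Big\}.
\]
Two questions were left open, as pointed out in \cite{LNRV24}: whether \eqref{ND2} is needed, and whether continuity persists at positive times. Towards the first, \cite{LNRV24} constructs oscillating supports on the real line, for the classical obstacle problem with a measure as initial datum and for a simplified non-local model. Towards the second, it proves global continuity on the sphere when $g$ and $u_0$ are axisymmetric and monotone along the axis. In this paper we answer both questions.

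Our first result removes \eqref{ND2} from the results just quoted. The standing hypotheses are listed in Assumption \ref{ass}, and Theorem \ref{thm:right} gives a more precise statement.

\begin{theorem}\label{T1}
Let $u_0\in C^2(\Gamma)$ or, more generally, let $u_0$ have weak second derivatives in $L^1(\Gamma)$. Then, as $t\searrow0$,
\[
 \lambda(t)\to\Lambda[u_0],\qquad \chi_{\Omega(t)}\to\chi_{\{u_0>0\}\cup\{g>\Lambda[u_0]\}}\quad\text{a.e.\ in }\{g\neq\Lambda[u_0]\}.
\]
In particular, $\lambda$ is continuous at $t=0$ if and only if $g\leq\lambda_0$ a.e.\ in $\{u_0=0\}$. If \eqref{ND1} holds, then $\Omega(t)\to\Omega(0)$ in $L^1$ and in Hausdorff distance.
\end{theorem}

The number of derivatives in this theorem is optimal.

\begin{theorem}\label{T2}
For every non-constant $g$ there are initial data $u_0\in\bigcap_{\beta<1}C^{1,\beta}(\Gamma)$ that satisfy \eqref{ND1} and for which
$\liminf_{t\searrow0}\lambda(t)<\limsup_{t\searrow0}\lambda(t)$.
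\end{theorem}

At positive times no oscillation is possible, whatever the data.

\begin{theorem}\label{T3}
For every solution, $\lambda$ is right-continuous on $(0,\infty)$ and $\lambda(t)=\Lambda[u(\cdot,t)]$ for every $t>0$. For each $\delta>0$ there is a constant $C_\delta$ such that
\[
 t\mapsto\lambda(t)+C_\delta t\quad\text{is nondecreasing on }[\delta,\infty).
\]
Moreover, if $t>0$, $u(x,t)=0$ and $\nabla g(x)\neq0$, then $g(x)<\lambda(t)$.
\end{theorem}

Thus $\lambda$ is locally of bounded variation and can only jump upwards. Condition \eqref{ND1} holds automatically at every positive time at which $\lambda(t)$ is a regular value of $g$.

It remains to decide whether jumps occur. That they might was suspected in \cite{LNRV21}. We call $g$ \emph{jump-free} if for all initial data the map $t\mapsto\chi_{\Omega(t)}\in L^1(\Gamma)$, and hence also $\lambda$, is continuous on $(0,\infty)$. For $k\in\{2,3,\dots,\infty\}$ let $\cG^k:=\{g\in C^k(\Gamma):0<g<1\}$.

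\begin{theorem}\label{T4}\leavevmode
\begin{enumerate}
\item If $\Gamma$ and $g$ are real analytic and $g$ has finitely many critical points, then $g$ is jump-free.
\item On every smooth $\Gamma$, the jump-free signals form a residual subset of $\cG^k$.
\item There is a dense subset of $\cG^k$, consisting of smooth Morse functions, for each element of which some smooth $u_0>0$ produces a jump of $\lambda$ at a positive time.
\end{enumerate}
\end{theorem}

Global continuity is therefore false in general, even under \eqref{ND1} and \eqref{ND2}, and it is true generically. For generic $g$ and any $u_0\in C^2(\Gamma)$, the support is $L^1$-continuous on $[0,\infty)$ exactly when $g\leq\lambda_0$ a.e.\ in $\{u_0=0\}$. We do not know whether the hypothesis on the critical points in (1) can be removed; see Remark \ref{rem:open}. As in \cite{LNRV23}, we do not decide which points of a plateau $\{g=\Lambda[u_0]\}$ enter the support.

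\medskip
We comment on the methods. In the classical obstacle problem, differentiating a penalized equation twice gives a lower bound for $\partial_t^2u$; see for example \cite{ACM19}. For \eqref{P1} this produces the term $(1/\lambda)''g$, which has no sign. We work instead with $(1/\lambda)'g-\partial_t^2u$. This quantity satisfies a closed differential inequality, and its integral is a multiple of $(1/\lambda)'$.

Theorem \ref{T4}(1) is a unique continuation result. It uses Poon's frequency function \cite{Poon96}, which was applied to the parabolic obstacle problem in \cite{FRS24}; see also \cite{MR26}. The closest result is due to Engelstein, Kim and Munoz \cite{EKM25}. They consider solutions of $\partial_tu-\Delta u=-\chi_{\{u>0\}}$ that decrease in time. By a frequency argument they show that a bounded solution on all of $\R^d$ has no jump unless it equals $(t_0-t)_+$, and they give a local solution that does jump. In our setting the solution is not monotone, and the right-hand side changes sign and is not known to be continuous in time. We therefore prove a local propagation result, of the kind known for linear equations as space-like unique continuation \cite{EFV06}, and combine it with the last assertion of Theorem \ref{T3}.

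\medskip
The paper is organized as follows. Section \ref{S2} collects preliminaries, and Section \ref{S3} contains the one-sided estimate. Theorems \ref{T1} and \ref{T3} are proved in Section \ref{S4}, and the first two parts of Theorem \ref{T4} in Section \ref{S5}. Section \ref{S6} gives the examples for Theorems \ref{T4}(3) and \ref{T2}.

\section{Previous results and preliminaries}\label{S2}

\subsection{Assumptions and notations}

\begin{assumption}\label{ass}
The surface $\Gamma\subset\R^3$ is smooth, compact, connected and without boundary. The signal $g\in C^2(\Gamma)$ satisfies $0<g<1$. The initial datum $u_0\in C^0(\Gamma)$ is nonnegative and not identically zero.
\end{assumption}

We write $|E|$ for the area of $E\subset\Gamma$, $d$ for the geodesic distance, $B_r(x)$ for geodesic balls and $E_{+r}:=\{d(\cdot,E)\leq r\}$. Integrals without a domain are taken over $\Gamma$, and $\|\cdot\|_p$ is the norm of $L^p(\Gamma)$. The heat semigroup is denoted by $S(t)$. We use the Gaussian bounds for its kernel and the parabolic Harnack inequality \cite{LY86}. Throughout,
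\[
 \mu:=1/\lambda .
\]

\subsection{Reformulations and previous results}

Problem \eqref{P1}--\eqref{P3} has a unique solution in $L^2_{\rm loc}([0,\infty);H^1)\cap H^1_{\rm loc}([0,\infty);(H^1)^*)$. It conserves mass and lies in $W^{2,1}_p(\Gamma\times(\delta,T))$ for all $0<\delta<T$ and $p<\infty$. For these facts see \cite[Theorems 2.2 and 3.1]{LNRV21} and \cite[Lemma 2.3]{LNRV23}.

The right-hand side of \eqref{P1} is bounded. By Duhamel's formula, $u$ is therefore continuous on $\Gamma\times[0,\infty)$, and $\nabla u$ is continuous for $t>0$. Hence \eqref{P3} defines $\lambda(t)$ for \emph{every} $t\geq0$. Using also the conservation of mass, we have
\begin{equation}\label{H2int}
 \sup_{t\geq\delta}\int_t^{t+1}\|u(\cdot,s)\|_{H^2}^2\,ds<\infty\qquad\text{for every }\delta>0.
\end{equation}
Setting $\xi=1$ in $\{u>0\}$ and $\xi=\mu g$ in $\{u=0\}$, we obtain
\begin{equation}\label{xi}
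 \partial_tu-\Delta u=\mu g-\xi,\qquad 0\leq\xi\leq1,\qquad \mu\int g=\int\xi .
\end{equation}

\begin{lemma}\label{lem:stab}
Let $g_j\to g$ and $u_{0,j}\to u_0$ uniformly, and let $0\leq\eps_j\to0$. Suppose that $(u_j,\mu_j,\xi_j)$ satisfies \eqref{xi} with data $g_j,u_{0,j}$, that $u_j\geq0$, and that $\xi_j=1$ in $\{u_j>\eps_j\}$. Then, for every $T$, $u_j\to u$ uniformly on $\Gamma\times[0,T]$ and $\mu_j\to\mu$ weakly* in $L^\infty(0,T)$.
\end{lemma}

\begin{proof}
The right-hand sides are uniformly bounded. Along a subsequence, $u_j\to\tilde u$ uniformly and $(\mu_j,\xi_j)\to(\tilde\mu,\tilde\xi)$ weakly*. The limit satisfies \eqref{xi} and has the regularity stated above, and $\tilde\xi=1$ in $\{\tilde u>0\}$. Since $\partial_t\tilde u$ and $\Delta\tilde u$ vanish a.e.\ in $\{\tilde u=0\}$, we have $\tilde\mu g=\tilde\xi\leq1$ there. The last identity in \eqref{xi} now becomes \eqref{P3}. By uniqueness, $\tilde u=u$ and $\tilde\mu=\mu$ a.e.
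\end{proof}

\subsection{The functional $\Lambda$}

Following \cite{LNRV23}, for $|E|>0$ we let $\Lambda_E:=\sup_{B\supset E}\fint_Bg$, so that $\Lambda[u_0]=\Lambda_{\Omega(0)}$. The function
\begin{equation}\label{Phi}
 \Phi_E(\ell):=\max_{B\supset E}\int_B(g-\ell)=\int_E(g-\ell)+\int_{\Gamma\setminus E}(g-\ell)_+=\int(g-\ell)_+-\int_E(\ell-g)_+
\end{equation}
is continuous and decreasing, with slope at most $-|E|$, and $\Lambda_E$ is its only zero. It follows that $\Lambda_E$ decreases when $E$ grows and depends continuously on $\chi_E\in L^1(\Gamma)$. It also follows that
\begin{equation}\label{equiv}
 \Lambda_E=\fint_Eg\iff g\leq\fint_Eg\ \text{ a.e.\ in }\Gamma\setminus E\iff g\leq\Lambda_E\ \text{ a.e.\ in }\Gamma\setminus E .
\end{equation}
In particular, \eqref{P2} gives $\lambda(t)=\Lambda_{\Omega(t)}$ for almost every $t$.

\section{A one-sided estimate for the Lagrange multiplier}\label{S3}

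Our aim in this section is the following estimate.

\begin{proposition}\label{prop:one}
Suppose that $\|u_0\|_{H^2}+\|g\|_{C^2}\leq M$, $\int u_0\geq1/M$ and $g\geq1/M$. Then there is $A=A(M,\Gamma)$ such that
\[
 \|u(\cdot,t)\|_{H^2}\leq A,\qquad\|u(\cdot,t)-u(\cdot,s)\|_2\leq A|t-s|\qquad\text{for all }s,t\in[0,1].
\]
Moreover, in the sense of distributions on $(0,1)$,
\[
 \mu'\leq\frac At,\qquad \frac{d^2}{dt^2}\Big(u(x,t)-g(x)\int_0^t\mu\Big)\geq-\frac A{t^2}\quad\text{for every }x\in\Gamma .
\]
\end{proposition}

\subsection{The regularized problem}

Fix a smooth concave function $\beta:\R\to\R$ that is linear on $(-\infty,0]$ and satisfies $\beta(0)=0$ and $\beta=1$ on $[1,\infty)$. Let $\beta_\eps:=\beta(\cdot/\eps)$ and $g_\eps:=S(\eps)g$, and consider
\begin{equation}\label{reg}
 \partial_tu_\eps-\Delta u_\eps=\mu_\eps g_\eps-\beta_\eps(u_\eps),\qquad
 \mu_\eps=\frac{\int\beta_\eps(u_\eps)}{\int g_\eps},\qquad u_\eps(\cdot,0)=S(\eps)u_0 .
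\end{equation}
The nonlinearity is smooth and globally Lipschitz, so there is a global smooth solution, and it conserves mass. As long as $\mu_\eps\geq0$ the maximum principle gives $u_\eps\geq0$, which in turn gives $\mu_\eps>0$. Hence $u_\eps\geq0$ and $0<\mu_\eps\leq M$ for all times.

By Lemma \ref{lem:stab} it suffices to prove Proposition \ref{prop:one} for \eqref{reg}, uniformly for small $\eps$. We drop the index $\eps$ on $u$, $\mu$ and $g$.

\subsection{Proof of Proposition \ref{prop:one}}

\begin{proof}
The constants $C,C_1,C_2,\theta$ below depend only on $M$ and $\Gamma$. Let
\[
 v:=\partial_tu,\qquad b:=\beta_\eps'(u)\geq0,\qquad \cE(\varphi,\psi):=\int\nabla\varphi\cdot\nabla\psi+b\varphi\psi,\qquad\cE(\varphi):=\cE(\varphi,\varphi).
\]

{\bf Step 1: Energy estimate.} We have $\partial_tv-\Delta v+bv=\mu'g$ and $\int v=0$. Testing with $v/g$ removes the multiplier:
\[
 \frac12\frac d{dt}\int\frac{v^2}g+\int\frac{|\nabla v|^2+bv^2}g=\frac12\int v^2\Delta\frac1g .
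\]
Since $\|v(\cdot,0)\|_2\leq C$, Gronwall's lemma and \eqref{reg} give
\begin{equation}\label{energy}
 \sup_{0\leq t\leq1}\big(\|v\|_2+\|u\|_{H^2}\big)+\int_0^1\cE(v)\,dt\leq C .
\end{equation}
This proves the first assertion.

\medskip
{\bf Step 2: A differential inequality.} Define
\[
 y:=(b-\Delta)v=\mu'g-\partial_tv .
\]
Because $\beta_\eps$ is concave,
\[
 \partial_ty=\beta_\eps''(u)v^2+(b-\Delta)\partial_tv\leq(b-\Delta)(\mu'g-y).
\]
For a constant $A$ to be chosen, let $L(t):=A/t$, $z:=(y-Lg)_+$ and $X:=\|z\|_2$. At times with $\mu'\leq L$ we obtain
\begin{equation}\label{sub}
 (\partial_t-\Delta+b)(y-Lg)\leq(\mu'-L)(bg-\Delta g)-L'g\leq C(L-\mu')+\frac Lt=:h(t),
\end{equation}
and $h\geq0$. Testing with $z$ gives $\frac12(X^2)'+\cE(z)\leq ChX$. On the other hand,
\[
 X^2\leq\int zy=\cE(z,v)\leq\cE(z)^{1/2}\cE(v)^{1/2}.
\]
Therefore
\begin{equation}\label{ode}
 X'\leq-\frac{X^3}{\cE(v)}+Ch\qquad\text{a.e.\ in }\{X>0,\ \mu'\leq L\}.
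\end{equation}

{\bf Step 3: A bound for $\mu'$ in terms of $X$.} Fix $t\in(0,1]$. By \eqref{energy}, $u(\cdot,t)$ is uniformly H\"older continuous, and its maximum is at least $1/(M|\Gamma|)$. So for small $\eps$ there is a ball of fixed radius on which $u>\eps$, and hence $b=0$. Choose a cut-off function $0\leq\varphi\leq1$ supported in this ball, with $|\Delta\varphi|\leq C$ and $\int g\varphi\geq\theta\int g$ for some $\theta\in(0,1)$. Then
\[
 \mu'\int g=\int y=\int y(1-\varphi)-\int v\Delta\varphi\leq(1-\theta)L\int g+\|z\|_1+C .
\]
Thus $\mu'\leq(1-\theta)L+C_1(1+X)$. Put $\eta:=\theta/(2C_1)$ and require $A\geq2C_1/\theta$. Then, for $t\leq1$,
\begin{equation}\label{imp}
 X(t)\leq\eta L(t)\quad\Longrightarrow\quad\mu'(t)\leq L(t).
\end{equation}

{\bf Step 4: If $A$ is large, then $X<\eta L$ on $(0,1]$.} For fixed $\eps$ the function $y$ is bounded, so $X=0$ for small $t$. Suppose that $t_*\leq1$ is the first time at which $X=\eta L$. By \eqref{imp}, inequality \eqref{ode} is available up to $t_*$.

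Let $L_*:=L(t_*)$ and $J:=[(1-\delta)t_*,t_*]$ with $\delta\leq\frac12$. Since $0\leq\mu\leq M$,
\[
 \int_JCh\,dt\leq C_2(\delta L_*+1)\leq\frac{\eta L_*}2,
\]
provided we fix $\delta\leq\eta/(4C_2)$ and require $A\geq4C_2/\eta$. By \eqref{ode} this gives $X\geq\eta L_*/2$ on $J$. Also $X\leq2\eta L_*$ on $J$, so integrating \eqref{ode} yields
\[
 \Big(\frac{\eta L_*}2\Big)^3\int_J\frac{dt}{\cE(v)}\leq2\eta L_* .
\]
By the Cauchy--Schwarz inequality and \eqref{energy},
\[
 (\delta t_*)^2\leq\int_J\cE(v)\,dt\int_J\frac{dt}{\cE(v)}\leq\frac{C}{(\eta L_*)^2}.
\]
This says that $(\delta\eta A)^2\leq C$, which is false for large $A$. With such an $A$, \eqref{imp} shows that $\mu'\leq A/t$ on $(0,1]$.

\medskip
{\bf Step 5: Semiconvexity.} By \eqref{sub} we have $\partial_tz-\Delta z\leq h$ in the weak sense. Hence
\[
 \|z(\cdot,t)\|_\infty\leq Ct^{-1/2}X(t/2)+\int_{t/2}^th\leq\frac{C(1+A)}{t^2}.
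\]
Since $\partial_t^2u-\mu'g=-y\geq-L-z$, the last assertion follows after enlarging $A$.
\end{proof}

For general data and $0<\delta\leq1$, estimate \eqref{H2int} provides for each $t\geq\delta$ a time $s\in(t-\delta/2,t-\delta/4)$ at which $\|u(\cdot,s)\|_{H^2}$ is bounded independently of $t$. Restarting the solution at $s$ gives the following.

\begin{corollary}\label{cor:one}
For every solution and every $\delta>0$ there is $C_\delta$ such that, on $[\delta,\infty)$,
\begin{enumerate}
\item $u$ is bounded in $H^2(\Gamma)$ and Lipschitz continuous with values in $L^2(\Gamma)$;
\item $\mu-C_\delta t$ agrees a.e.\ with a nonincreasing function, and $\lambda+C_\delta t$ with a nondecreasing function;
\item $t\mapsto u(x,t)-g(x)\int_0^t\mu+C_\delta t^2$ is convex for every $x\in\Gamma$.
\end{enumerate}
\end{corollary}

In (2) we used that $\lambda(s)-\lambda(t)=\lambda(s)\lambda(t)(\mu(t)-\mu(s))$ and $\lambda\leq1$.

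\section{Continuity from the right}\label{S4}

We replace \eqref{ND2} by the condition
\begin{equation}\label{H}
 S(t)u_0(x)=o(t)\quad\text{as }t\searrow0,\qquad\text{for a.e.\ }x\in\{u_0=0\}.
\end{equation}
It holds under \eqref{ND2}, because then almost every point of $\{u_0=0\}$ is an interior point. It also holds if $u_0$ has weak second derivatives in $L^1$. Indeed, in that case $\Delta u_0=0$ a.e.\ in $\{u_0=0\}$, and at every Lebesgue point $x$ of $\Delta u_0$
\[
 \frac{S(t)u_0(x)-u_0(x)}t=\fint_0^tS(s)\Delta u_0(x)\,ds\to\Delta u_0(x).
\]

\begin{theorem}\label{thm:right}
Assume \eqref{H} and let $\Lambda:=\Lambda[u_0]$. Then $\lambda(t)\to\Lambda$ as $t\searrow0$, and:
\begin{enumerate}
\item for a.e.\ $x\in\{u_0=0\}\cap\{g<\Lambda\}$ we have $u(x,t)=0$ for all small $t$;
\item every compact subset of $\Omega(0)\cup\{g>\Lambda\}$ lies in $\Omega(t)$ for all small $t>0$;
\item every compact subset of $\{g<\Lambda\}\setminus\overline{\Omega(0)}$ is disjoint from $\Omega(t)$ for all small $t$.
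\end{enumerate}
\end{theorem}

\subsection{Positivity and nondegeneracy}

\begin{lemma}\label{lem:pos}
If $\lambda\leq\ell$ a.e.\ in $(t_1,t_0)$, where $t_1<t_0$, then $\{g>\ell\}\subset\Omega(t_0)$.
\end{lemma}

\begin{proof}
By \eqref{xi} we have $\partial_tu-\Delta u\geq g/\ell-1>0$ in $\{g>\ell\}\times(t_1,t_0)$. The claim follows from the strong maximum principle.
\end{proof}

The next proof uses the quadratic barrier from the classical nondegeneracy lemma; compare \cite[Lemma 3.3]{LNRV23}. The lemma applies to single points of the zero set, which need not be interior points.

\begin{lemma}\label{lem:nondeg}
Let $\lambda(t)\geq\ell$ for almost all small $t$. Let $K\subset\{g<\ell\}$ be compact, and suppose that $S(t)u_0=o(t)$ uniformly on $K$. Then $u(\cdot,t)=0$ on $K$ for all small $t$.
\end{lemma}

\begin{proof}
There are $\rho,\theta>0$ such that $\mu g-1\leq-\theta$ on $K_{+2\rho}$ for almost all small $t$. By Duhamel's formula, uniformly on $K_{+\rho}$,
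\[
 u(\cdot,t)\leq S(t)u_0+C\int_0^tS(s)\chi_{\Gamma\setminus K_{+2\rho}}\,ds=S(t)u_0+o(t).
\]
Let $x\in K$, $r^2=t/2$ and $Q:=B_r(x)\times(t-r^2,t]$. The Harnack inequality gives $\sup_QS(\cdot)u_0\leq CS(2t)u_0(x)$. Hence $u\leq\theta r^2/6$ on $\overline Q$ for small $t$, uniformly in $x$.

The function $q(x',s):=\frac\theta6\big(d(x,x')^2+t-s\big)$ satisfies $\partial_sq-\Delta q\geq-\theta$ in $Q$ for small $r$, and $q\geq u$ on the parabolic boundary of $Q$. In $\{u>q\}\subset\{u>0\}$ the function $u-q$ is subcaloric. So $u\leq q$ in $Q$, and $u(x,t)=0$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:right} and \ref{T1}}

\begin{proof}[Proof of Theorem \ref{thm:right}]
Let $\mathcal T$ be the set of times at which $\lambda(t)=\Lambda_{\Omega(t)}$. It has full measure, and by \eqref{Phi}
\begin{equation}\label{balance}
 \int_{\Omega(t)}(\lambda(t)-g)_+=\int(g-\lambda(t))_+\qquad\text{for }t\in\mathcal T .
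\end{equation}
Let $\underline\ell$ and $\overline\ell$ be the lower and upper limits of $\lambda(t)$ as $t\searrow0$ in $\mathcal T$. Every point of $\Omega(0)$ lies in $\Omega(t)$ for small $t$. Applying Fatou's lemma to \eqref{balance} along a sequence with $\lambda(t)\to\overline\ell$, we find $\Phi_{\Omega(0)}(\overline\ell)\geq0$. Hence $\overline\ell\leq\Lambda$.

Next, \eqref{H} and Lemma \ref{lem:nondeg} with $K=\{x\}$ show that $\chi_{\Omega(t)}(x)\to\chi_{\Omega(0)}(x)$ for a.e.\ $x\in\{g<\underline\ell\}$. Along a sequence with $\lambda(t)\to\underline\ell$, dominated convergence in \eqref{balance} gives $\Phi_{\Omega(0)}(\underline\ell)=0$. Therefore $\underline\ell=\overline\ell=\Lambda$.

Items (1) and (3) now follow from Lemma \ref{lem:nondeg}, and item (2) from Lemma \ref{lem:pos} and the continuity of $u$. By (1) and (2), as $t\searrow0$ without restriction,
\[
 |\Omega(t)|\,(\lambda(t)-\Lambda)=\int_{\Omega(t)}(g-\Lambda)\to\Phi_{\Omega(0)}(\Lambda)=0 .
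\]
Since $\liminf|\Omega(t)|\geq|\Omega(0)|>0$, we conclude that $\lambda(t)\to\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Condition \eqref{H} holds, so Theorem \ref{thm:right} gives the two limits. The criterion for continuity is \eqref{equiv}. Under \eqref{ND1} we have $\Lambda[u_0]=\lambda_0$ and $\{g\geq\lambda_0\}\subset\Omega(0)$, so items (1) and (2) give convergence in $L^1$. For $\eta>0$ and small $t$, item (3) gives $\Omega(t)\subset\Omega(0)_{+\eta}$. Item (2), applied to a finite $\eta$-net of $\Omega(0)$, gives $\Omega(0)\subset\Omega(t)_{+\eta}$.
\end{proof}

\subsection{Proof of Theorem \ref{T3}}

\begin{proof}
Fix $t_0>0$. By Corollary \ref{cor:one} we have $u(\cdot,t_0)\in H^2(\Gamma)$, so Theorem \ref{thm:right} applies with initial time $t_0$. Thus $\lambda(t)\to\Lambda_{\Omega(t_0)}$ as $t\searrow t_0$. By the same corollary, $\lambda$ has an essential left limit $\lambda_-$ at $t_0$, and $\lambda_-\leq\Lambda_{\Omega(t_0)}$. Lemma \ref{lem:pos} gives
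\begin{equation}\label{weakND}
 g\leq\lambda_-\quad\text{in }\Gamma\setminus\Omega(t_0).
\end{equation}
Now \eqref{equiv} yields $\lambda(t_0)=\Lambda_{\Omega(t_0)}$. So $\lambda$ is right-continuous, and the monotonicity in Corollary \ref{cor:one}(2) holds without exceptional times. In particular $\lambda_-=\lambda(t_0-)\leq\lambda(t_0)$.

In view of \eqref{weakND}, the last assertion follows once we show that
\begin{equation}\label{hopf}
 g(x_0)=\lambda(t_0-),\quad\nabla g(x_0)\neq0\qquad\Longrightarrow\qquad u(x_0,t_0)>0 .
\end{equation}
We use a Hopf barrier. For $t<t_0$ close to $t_0$ we have $\lambda(t)\leq\lambda_-+C(t_0-t)$. Let
\[
 \varphi(x,t):=g(x)-\lambda_--(C+1)(t_0-t)-d(x,x_0)^2,\qquad \psi:=e^{k\varphi}-1 .
\]
On a small cylinder $Q=B_\rho(x_0)\times(t_0-\rho^2,t_0]$ the gradient $\nabla\varphi$ is bounded away from zero. So $\partial_t\psi-\Delta\psi\leq0$ in $Q$ for large $k$.

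At every point of $\overline Q\cap\{\varphi\geq0\}$ other than $(x_0,t_0)$ we have $g(x)>\lambda_-+C(t_0-t)$. Hence $u>0$ at these points by Lemma \ref{lem:pos}, and $u$ is supercaloric in $Q\cap\{\varphi>0\}$. By compactness, $u\geq\eps\psi$ on the parabolic boundary of $Q$ for some $\eps>0$. Since $\{\eps\psi>u\}\subset\{\varphi>0\}$, the maximum principle gives $u\geq\eps\psi$ in $Q$.

If $u(x_0,t_0)=0$, then $u$ touches $\eps\psi$ at this point, and $\nabla u(x_0,t_0)=\eps k\nabla g(x_0)\neq0$. This contradicts $u\geq0$.
\end{proof}

\begin{corollary}\label{cor:L1}
If $\lambda$ is continuous at $t_0>0$ and $|\{g=\lambda(t_0)\}|=0$, then $\chi_{\Omega(t)}\to\chi_{\Omega(t_0)}$ in $L^1(\Gamma)$ as $t\to t_0$.
\end{corollary}

\begin{proof}
Continuity of $u$ gives $|\Omega(t_0)\setminus\Omega(t)|\to0$. With \eqref{P3} it follows that $\int_{\Omega(t)\setminus\Omega(t_0)}(\lambda(t_0)-g)\to0$. By \eqref{weakND} the integrand is positive a.e.\ in $\Gamma\setminus\Omega(t_0)$, so $|\Omega(t)\setminus\Omega(t_0)|\to0$.
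\end{proof}

\section{Absence of jumps for analytic and generic signals}\label{S5}

Let $(e_j)$ be an orthonormal basis of $L^2(\Gamma)$ with $-\Delta e_j=\kappa_je_j$, and write $g=\sum_j\gamma_je_j$. We use analyticity only through the condition
\begin{equation}\label{AN}
 \sum_je^{2a\sqrt{\kappa_j}}\gamma_j^2<\infty\qquad\text{for some }a>0.
\end{equation}
By Seeley's theorem \cite{See69}, on a real analytic $\Gamma$ this condition holds precisely for the real analytic functions. On any smooth $\Gamma$ it holds for finite sums of eigenfunctions. Theorem \ref{T4}(1) is thus a special case of the following result.

\begin{theorem}\label{thm:an}
If $g$ satisfies \eqref{AN} and has finitely many critical points, then $g$ is jump-free.
\end{theorem}

The level sets of such a $g$ are null sets. By Corollary \ref{cor:L1} and Theorem \ref{T3}, we only have to exclude an upward jump of $\lambda$. Suppose that one occurs at a positive time. After a shift in time, $u$ is a solution on an interval around $0$ and
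\[
 \lambda_-:=\lambda(0-)<\lambda(0).
\]
We keep this assumption until the end of the proof, and we write $\tau:=-t$ and $U:=\{g<\lambda_-\}$.

\subsection{The set that is lost in a jump}

\begin{lemma}\label{lem:E}
There are $E\subset U$ with $|E|>0$ and $\tau_0>0$ such that $u(\cdot,0)=0$ on $E$ and $u>0$ on $E\times(-\tau_0,0)$.
\end{lemma}

\begin{proof}
Let $q_\tau:=(u(\cdot,-\tau)-u(\cdot,0))/\tau$. By Corollary \ref{cor:one}(3), the quantity $q_\tau+g\fint_{-\tau}^0\mu+C\tau$ is nondecreasing in $\tau$ at every point. Since $\mu(0-)$ exists, $q_\tau$ converges pointwise to a function $q$ as $\tau\searrow0$, and $q_\tau\geq q-o(1)$ uniformly on $\Gamma$. The $q_\tau$ are bounded in $L^2$ and have mean zero. So they converge in $L^1$, and $\int q=0$.

Testing \eqref{P1} with functions supported in $\Omega(0)$ gives $q=1-g/\lambda_--\Delta u(\cdot,0)$ in $\Omega(0)$. As $u(\cdot,0)\in H^2$, its Laplacian vanishes a.e.\ outside $\Omega(0)$ and therefore has integral zero over $\Omega(0)$. Hence
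\[
 \int_{\Gamma\setminus\Omega(0)}q=\int_{\Omega(0)}\Big(\frac g{\lambda_-}-1\Big)=|\Omega(0)|\Big(\frac{\lambda(0)}{\lambda_-}-1\Big)>0 .
\]
By \eqref{weakND}, almost every point of $\Gamma\setminus\Omega(0)$ lies in $U$. So $E:=(U\setminus\Omega(0))\cap\{q>\delta\}$ has positive measure for some $\delta>0$. On $E$ we have $u(\cdot,-\tau)=\tau q_\tau\geq\delta\tau/2$ for all small $\tau$.
\end{proof}

We compare $u$ with an approximate solution of the unconstrained equation that vanishes at $t=0$. Let $\psi$ be smooth, with $\psi=1$ on $[0,1]$ and $\psi=0$ on $[2,\infty)$, and set
\[
 \hat g(\cdot,\sigma):=\sum_j\psi\big(4\sigma\sqrt{\kappa_j}/a\big)e^{\sigma\kappa_j}\gamma_je_j,\qquad
 P(\cdot,t):=\int_t^0\big(1-\mu(s)\hat g(\cdot,s-t)\big)\,ds .
\]
In every nonzero term we have $\sigma\kappa_j\leq\frac a2\sqrt{\kappa_j}$. By \eqref{AN}, $\hat g$ is smooth on $\Gamma\times[0,1]$, and $\hat g(\cdot,0)=g$. Only terms with $\sqrt{\kappa_j}\geq a/(4\sigma)$ contribute to $(\partial_\sigma+\Delta)\hat g$, so this function is uniformly $O(e^{-c/\sigma})$ for some $c>0$. It follows that $w:=u-P$ satisfies $w(\cdot,0)=u(\cdot,0)$ and
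\begin{equation}\label{weq}
 \partial_tw-\Delta w=F+R,\qquad F:=(1-\mu g)\chi_{\{u=0\}}\in[0,1],\qquad|R|\leq Ce^{-c/\tau}.
\end{equation}
Both $w$ and $\nabla w$ are bounded. Moreover $|\partial_tP|\leq C$, $|\nabla P|\leq C\tau$, and $P/\tau\to1-g/\lambda_-$ uniformly as $\tau\searrow0$.

Let $K\subset U$ be compact. Choose $\rho,c_0>0$, with $2\rho$ below the injectivity radius, and decrease $\tau_0$, so that $P\geq c_0\tau$ in $K_{+2\rho}\times(-\tau_0,0)$. On $\{u=0\}$ the functions $w$ and $-P$ agree, and so do their first derivatives a.e. Hence
\begin{equation}\label{contact}
 w\leq-c_0\tau,\qquad\tau|\partial_tw|+|\nabla w|\leq C|w|\qquad\text{a.e.\ in }\{F\neq0\}\cap\big(K_{+2\rho}\times(-\tau_0,0)\big).
\end{equation}
In particular $wF\leq0$ in $K_{+2\rho}\times(-\tau_0,0)$, and Kato's inequality gives $(\partial_t-\Delta)|w|\leq|R|$ there. Write $Q_r(x):=B_r(x)\times(-r^2,0]$. For $x\in K_{+\rho}$ and small $r$, the mean value inequality for subsolutions yields
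\begin{equation}\label{mvi}
 \omega_x(r):=\sup_{Q_r(x)}|w|\leq C\Big(\fint_{Q_{2r}(x)}w^2\Big)^{1/2}+Ce^{-c/(4r^2)} .
\end{equation}
We call $x\in U$ \emph{flat} if $\omega_x(r)=O(r^n)$ as $r\to0$ for every $n$. At a flat point $u(x,0)=0$.

\subsection{Unique continuation}

\begin{lemma}\label{lem:flat}
Every point $x_0\in E$ at which $E$ has density one is flat.
\end{lemma}

\begin{proof}
Take $K=\{x_0\}$ and $\omega=\omega_{x_0}$. Suppose that $\omega(r)/r^n$ is unbounded as $r\to0$ for some $n$. Fix a small $r_0$, and let $r_j$ maximize $\omega(r)/r^n$ on $[1/j,r_0]$. Then $r_j\to0$, and for large $j$
\[
 \omega(r_j)\geq r_j^n,\qquad\omega(\varrho r_j)\leq\varrho^n\omega(r_j)\quad\text{for }1\leq\varrho\leq r_0/r_j .
\]
In normal coordinates at $x_0$, let $w_j(x,t):=w(r_jx,r_j^2t)/\omega(r_j)$. Then $|w_j|\leq\varrho^n$ on $Q_\varrho:=Q_\varrho(0)$. The function $w_j$ solves the heat equation for a metric that converges smoothly to the Euclidean one, with the rescaled right-hand side $F_j+R_j$. Since $\omega(r_j)\geq r_j^n$, we have $R_j\to0$ locally uniformly.

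In $Q_{\varrho r_j}(x_0)$ the function $F$ vanishes for $x\in E$ and $t<0$. By \eqref{contact} it also vanishes unless $c_0\tau\leq\varrho^n\omega(r_j)$. Therefore
\[
 \int_{Q_\varrho}F_j\leq\frac{C}{r_j^2\,\omega(r_j)}\,|B_{\varrho r_j}(x_0)\setminus E|\,\varrho^n\omega(r_j)\to0 .
\]
The local energy estimate bounds $\nabla w_j$ in $L^2(Q_\varrho)$, and then $\partial_tw_j$ is bounded in $L^2H^{-1}+L^1$. By the Aubin--Lions--Simon lemma \cite{Sim87}, a subsequence converges in $L^2(Q_\varrho)$ for every $\varrho$. The limit $w_\infty$ is caloric in $\R^2\times(-\infty,0)$ with polynomial growth, so it is a polynomial.

Since $w(\cdot,0)=0$ on $E$, we have $w_j(\cdot,0)\to0$ in $L^1_{\rm loc}$. Testing the equation with functions in $C_c^\infty(\R^2\times(-\infty,0])$ gives $w_\infty(\cdot,0)=0$. A caloric polynomial with this property vanishes. But then \eqref{mvi} gives $1\leq C\|w_j\|_{L^2(Q_2)}+o(1)\to0$, a contradiction.
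\end{proof}

\begin{lemma}\label{lem:open}
For every compact $K\subset U$ there is $\rho_1>0$ with the following property: if $x_1\in K$ is flat, then every point of $B_{\rho_1}(x_1)$ is flat.
\end{lemma}

\begin{proof}
All constants named $C$, $c$, $C_*$, $N_0$ are independent of $x_1\in K$.

\medskip
{\bf Step 1: The frequency.} Let $d:=d(\cdot,x_1)$ and $G:=\tau^{-1}e^{-d^2/(4\tau)}$. In this proof $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2(G\,dS)$. Let $W:=\zeta w$, where $\zeta\in C_c^\infty(B_{2\rho}(x_1))$ is a standard cut-off function equal to $1$ on $B_\rho(x_1)$. By \eqref{weq}, after decreasing $c$,
\[
 \partial_tW-\Delta W=\hat F+\hat R,\qquad\hat F:=F\chi_{B_\rho(x_1)},\qquad\|\hat R\|\leq Ce^{-c/\tau}.
\]
Define
\[
 Z:=\tau\partial_t-\tfrac12d\,\nabla d\cdot\nabla,\qquad\cL:=\tau\Delta-\tfrac12d\,\nabla d\cdot\nabla,\qquad I:=\|W\|^2,\qquad D:=\tau\|\nabla W\|^2 .
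\]
Then $ZW=\cL W+\tau(\hat F+\hat R)$ and $\langle\cL W,W\rangle=-D$. By \eqref{contact} there is $N_0\geq1$ such that
\begin{equation}\label{sign}
 W<0,\qquad0<\tau\hat F\leq C|W|,\qquad|ZW|\leq N_0|W|\qquad\text{a.e.\ in }\{\hat F\neq0\}.
\end{equation}

A dot denotes $\tau\partial_t$, that is, the derivative with respect to $s:=-\log\tau$. Since $\nabla^2d^2=2\,\mathrm{Id}+O(d^2)$, we have
\[
 \partial_tG+\Delta G=O(d^2/\tau)\,G,\qquad\nabla^2\log G=-\frac1{2\tau}\big(\mathrm{Id}+O(d^2)\big).
\]
We differentiate $I$ and $D$, replace $\partial_tG$ by $-\Delta G$ up to this error, and integrate by parts. For $D$ we use the identity
\[
 \int\nabla|\nabla W|^2\cdot\nabla G=-2\int\operatorname{div}(G\nabla W)\,\nabla\log G\cdot\nabla W-2\int\nabla^2\log G(\nabla W,\nabla W)\,G .
\]
The result is
\begin{equation}\label{ID}
 \dot I=2\langle W,ZW\rangle+O\big(\|d\,W\|^2\big),\qquad\dot D=-2\langle\cL W,ZW\rangle+O\big(\tau\|d\,\nabla W\|^2\big).
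\end{equation}
By approximation, these formulas hold a.e.\ in time for $W\in W^{2,1}_2$.

Choose $C_*$ so that $\ell:=\log(C_*/I)\geq1$, with $\ell=\infty$ if $I=0$. Where $I>0$, let $N:=D/I$. For a bounded function $\varphi$ supported in $B_{2\rho}(x_1)$, splitting the integral at $d^2=8\tau\ell$ gives
\[
 \|d\,\varphi\|^2\leq8\tau\ell\|\varphi\|^2+C\tau e^{-\ell}\|\varphi\|_\infty^2\leq8\tau\ell\|\varphi\|^2+C\tau I\|\varphi\|_\infty^2 .
\]
Thus the error terms in \eqref{ID} are $O(\tau\ell I)$ and $O(\tau\ell(N+1)I)$, respectively.

\medskip
{\bf Step 2: Differential inequalities.} Consider times at which $\tau\ell\leq c$. At such times $\|\hat R\|^2\leq CI$. By \eqref{sign} we have $0\leq-\tau\langle\hat F,W\rangle\leq CI$, so \eqref{ID} gives
\begin{equation}\label{ell}
 2N-C\tau\ell\leq\dot\ell\leq2N+C .
\end{equation}
Next, \eqref{ID} gives
\[
 \dot N=-\frac2I\langle\cL W+NW,ZW\rangle+O\big(\tau\ell(N+1)\big).
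\]
Let $V:=ZW+NW$. The function $\cL W+NW=V-\tau\hat F-\tau\hat R$ is orthogonal to $W$, and hence
\[
 \langle\cL W+NW,ZW\rangle=\|V\|^2-\tau\langle\hat F,V\rangle-\tau\langle\hat R,V\rangle\geq-\tau\langle\hat F,V\rangle-C\tau^2I .
\]
If $N\geq N_0$, then \eqref{sign} shows that $V\leq0$ wherever $\hat F\neq0$, so $\langle\hat F,V\rangle\leq0$. Therefore $\bar N:=\max\{N,N_0\}$ satisfies
\begin{equation}\label{Nbar}
 \dot{\bar N}\leq C\tau\ell\,\bar N .
\end{equation}

{\bf Step 3: Flatness implies exponential decay.} Let $C\geq1$ be admissible in \eqref{ell} and \eqref{Nbar}. Fix $\eps\in(0,\frac12)$ with $5\eps<c$ and $e^{6C\eps}<2$. Then fix $\tau_1<\tau_0$ with $\tau_1\max\{C,N_0\}<\eps$.

We claim that there is no $\tau_*\leq\tau_1$ at which both $\ell$ and $N$ are at most $m:=\eps/\tau_*$. Suppose there is, and let $\sigma:=\log(\tau_*/\tau)\geq0$. At $\tau_*$ we have $\bar N\leq m$. As long as $\bar N\leq2m$ and $\tau\ell\leq c$, estimate \eqref{ell} gives $\dot\ell\leq5m$, and so
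\[
 \ell\leq m(1+5\sigma),\qquad\tau\ell\leq\eps(1+5\sigma)e^{-\sigma}\leq5\eps<c .
\]
Then \eqref{Nbar} gives $\bar N\leq e^{6C\eps}m<2m$. By continuity these bounds hold for all $\sigma\geq0$, so $I$ is bounded below by a positive multiple of $\tau^{5m}$. However, flatness of $x_1$ means that $|w|\leq C_n(d^2+\tau)^n$ for all $n$, and thus $I=O(\tau^n)$ for all $n$. This proves the claim.

Consequently, if $\tau\leq\tau_1$ and $p:=\tau\ell\leq\eps$, then $\tau N>\eps$, and \eqref{ell} gives
\[
 \dot p=\tau\dot\ell-p\geq2\eps-C\tau\eps-\eps\geq\eps/2 .
\]
Since $p\geq0$, it follows that $p\geq\eps$ for all $\tau\leq e^{-2}\tau_1$. In other words, $I\leq C_*e^{-\eps/\tau}$. With $\rho_1:=\min\{\rho,\sqrt{2\eps}\}$ we obtain
\[
 \int_{B_{\rho_1}(x_1)}w(\cdot,-\tau)^2\leq C_*e^{-\eps/(2\tau)} .
\]
By \eqref{mvi}, every point of $B_{\rho_1}(x_1)$ is flat.
\end{proof}

\subsection{Proofs of Theorem \ref{thm:an} and Theorem \ref{T4}(2)}

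\begin{proof}[Proof of Theorem \ref{thm:an}]
By Lemmas \ref{lem:E} and \ref{lem:flat} there is a flat point. The radius in Lemma \ref{lem:open} is locally uniform, so the set of flat points is open and closed in $U$. It therefore contains a component $O$ of $U$, and $u(\cdot,0)=0$ on $\overline O$.

On $\partial O$ we have $g=\lambda_-$. By \eqref{hopf}, every point of $\partial O$ is critical for $g$, so $\partial O$ is finite. A finite set does not disconnect $\Gamma$, and hence $\overline O=\Gamma$. Thus $u(\cdot,0)\equiv0$, which contradicts the conservation of mass.
\end{proof}

\begin{remark}\label{rem:open}
For an arbitrary non-constant analytic $g$ on an analytic $\Gamma$, the level sets are still null sets. The proof then shows that a jump at time $t_0$ forces $u(\cdot,t_0)$ to vanish on a whole component of $\{g<\lambda(t_0-)\}$ whose boundary consists of critical points. In particular, $\lambda(t_0-)$ is one of the finitely many critical values of $g$. We have not been able to exclude this case.
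\end{remark}

\begin{proof}[Proof of Theorem \ref{T4}(2)]
For $n\geq2$ let $\cJ_n$ be the set of all $g\in\cG^k$ for which there are initial data $u_0$ and a time $t$ with
\[
 \|u_0\|_{H^2}\leq n,\qquad\int u_0\geq\frac1n,\qquad t\in\Big[\frac1n,\frac12\Big],\qquad\mu(t-)-\mu(t)\geq\frac1n .
\]
If some solution has a jump of $\lambda$ at a positive time, then restarting it shortly before that time shows that $g\in\cJ_n$ for some $n$.

The set $\cJ_n$ is closed in $\cG^k$. Indeed, let $g_j\in\cJ_n$ converge to $g\in\cG^k$. Along a subsequence the corresponding times $t_j$ converge to some $t$, and the data $u_{0,j}$ converge uniformly and weakly in $H^2$. By Proposition \ref{prop:one} we have $\mu_j'\leq C$ near $t$, uniformly in $j$. So for small $\delta$ and large $j$,
\[
 \fint_{t-2\delta}^{t-\delta}\mu_j-\fint_{t+\delta}^{t+2\delta}\mu_j\geq\frac1n-4C\delta .
\]
We let $j\to\infty$, using Lemma \ref{lem:stab}, and then $\delta\to0$. This shows that $g\in\cJ_n$.

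Morse functions are open and dense in $\cG^k$, and finite sums of eigenfunctions are dense. Hence the functions with both properties are dense, and by Theorem \ref{thm:an} none of them lies in $\cJ_n$. So each $\cJ_n$ is nowhere dense. The Morse functions outside $\bigcup_n\cJ_n$ form a residual set, and they are jump-free by Corollary \ref{cor:L1}.
\end{proof}

\section{Examples of jumps and oscillations}\label{S6}

\subsection{Jumps at positive times}

\begin{proof}[Proof of Theorem \ref{T4}(3)]
Let $g_*\in\cG^k$ be a Morse function that is a finite sum of eigenfunctions. As noted above, such functions are dense. Put $\bar g:=\fint_\Gamma g_*$ and $f:=1-g_*/\bar g$. Choose a closed disc $K\subset\{f>0\}$ and a smooth function $\psi\geq0$ whose zero set is $K$. For small $\eps>0$ the signal
\[
 g:=g_*-\eps\bar g\,\Delta\psi
\]
is a smooth Morse function in $\cG^k$ with mean $\bar g$, and $g\to g_*$ as $\eps\to0$. Fix such an $\eps$ and define
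\[
 u(\cdot,t):=\eps\psi+\int_0^{T-t}e^{-\sigma\Delta}f\,d\sigma\qquad\text{for }0\leq t\leq T .
\]
The integral makes sense because $f$ is a finite sum of eigenfunctions. We have
\[
 \partial_tu-\Delta u=-\eps\Delta\psi-f=\frac g{\bar g}-1,\qquad u=\eps\psi+(T-t)\big(f+O(T)\big).
\]
The function $f$ is bounded below by a positive constant on a neighborhood of $K$, and so is $\psi$ outside this neighborhood. So if $T$ is small, then $u>0$ on $\Gamma\times[0,T)$.

Hence $u$ is the solution with the smooth, positive initial datum $u(\cdot,0)$, and $\lambda(t)=\bar g$ for $t<T$. At time $T$ we have $\Omega(T)=\Gamma\setminus K$. Since $g=g_*<\bar g$ on $K$, it follows that $\lambda(T)>\bar g$.
\end{proof}

\begin{remark}
These initial data satisfy \eqref{ND1} and \eqref{ND2} trivially. On the sphere we may take $g_*$ affine in $x_1$, $K$ a polar cap and $\psi$ axisymmetric. Then $g$ is axisymmetric and strictly monotone in $x_1$, and $u_0$ is axisymmetric. So the global continuity theorem of \cite{LNRV24} does not extend to all axisymmetric initial data.
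\end{remark}

\subsection{Oscillations at the initial time}

\begin{proof}[Proof of Theorem \ref{T2}]
We fill a disc with layers of small bumps. Each layer occupies little area, but has enough mass to make the solution positive on the whole disc for a short time.

\medskip
{\bf Step 1: The two levels.} Fix $\gamma\in(\min g,\max g)$ and let $\Omega_0:=\{g>\gamma\}$. Choose a closed geodesic disc $D\subset\{g<\gamma\}$ so small that $\lambda_*:=\fint_{\Omega_0\cup D}g>\gamma$. If $\Omega_0\subset E\subset\Omega_0\cup D$, then
\[
 \int_E(g-\lambda_*)=\int_{D\setminus E}(\lambda_*-g)\geq(\lambda_*-\gamma)\,|D\setminus E| .
\]
Thus $\fint_Eg\geq\lambda_*>g$ in $\Gamma\setminus E$, and $\Lambda_E=\fint_Eg$ by \eqref{equiv}. If in addition $|E\cap D|\leq|D|/2$, then
\begin{equation}\label{upper}
 \Lambda_E\geq\lambda^*:=\lambda_*+\frac{(\lambda_*-\gamma)|D|}{2|\Gamma|}>\lambda_* .
\end{equation}

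{\bf Step 2: The data.} Let $\psi_0\geq0$ be smooth with $\{\psi_0>0\}=\Omega_0$. Let $\varphi\geq0$ be smooth, equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. Put $\eps_k:=2^{-k}\eps_0$ for a small $\eps_0$. Let $r_k\leq e^{-k^2}$ be small radii, to be chosen in Step 3, and let $X_k$ be a maximal $r_k$-separated subset of $\{d(\cdot,\Gamma\setminus D)\geq r_k\}$. Define
\[
 \psi_k:=\frac{r_k^2}{\eps_k^3}\sum_{p\in X_k}\varphi\Big(\frac{d(\cdot,p)}{\eps_kr_k}\Big)\quad(k\geq1),\qquad u_0:=\sum_{k\geq0}\psi_k .
\]
Since $\|\psi_k\|_{C^{1,\beta}}\leq C\eps_k^{-5}r_k^{1-\beta}$, we have $u_0\in C^{1,\beta}(\Gamma)$ for all $\beta<1$. For $k\geq1$ the set $\{\psi_k>0\}$ lies in $D$ and has area at most $C\eps_k^2$. So for small $\eps_0$, Step 1 and \eqref{upper} apply to the positivity sets of $u_0$ and of all its partial sums. In particular $u_0$ satisfies \eqref{ND1}.

Every point of $D$ lies within distance $2r_k$ of $X_k$, and each bump has mass at least $c\,r_k^4/\eps_k$. By \eqref{xi} and the Gaussian lower bound, at time $t_k:=r_k^2$
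\[
 u(\cdot,t_k)\geq S(t_k)\psi_k-t_k\geq\Big(\frac c{\eps_k}-1\Big)t_k>0\quad\text{on }D
\]
for large $k$. Also $|\Omega_0\setminus\Omega(t_k)|\to0$. Therefore
\[
 \lambda(t_k)\leq\Lambda_{\Omega(t_k)}\leq\Lambda_{D\cup(\Omega_0\cap\Omega(t_k))}\to\Lambda_{\Omega_0\cup D}=\lambda_* .
\]

{\bf Step 3: Choice of the radii.} Suppose that $r_1,\dots,r_k$ have been chosen. The datum $\psi_0+\dots+\psi_k$ is smooth. By Theorem \ref{T1} and \eqref{upper}, there is $s_k\in(0,1/k)$ such that its solution satisfies
\begin{equation}\label{avg}
 \fint_0^{s_k}\mu\,dt<\frac1{\lambda^*}+\frac1k .
\end{equation}
By Lemma \ref{lem:stab} there is $\delta_k>0$ such that \eqref{avg} holds for all nonnegative data within distance $\delta_k$ of $\psi_0+\dots+\psi_k$ in $C^0(\Gamma)$. Choose $r_{k+1}$ so small that $\|\psi_{k+1}\|_\infty\leq2^{-k-1}\min_{j\leq k}\delta_j$.

With this choice the solution with datum $u_0$ satisfies \eqref{avg} for every $k$. Together with Step 2, this gives
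\[
 \liminf_{t\searrow0}\lambda(t)\leq\lambda_*<\lambda^*\leq\limsup_{t\searrow0}\lambda(t).\qedhere
\]
\end{proof}

\end{document}
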